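# Differentiable compactifications of symmetric spaces of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let X = G/K be a Riemannian symmetric space of noncompact type. We prove that every smooth or real-analytic equivariant compactification of X as a manifold with corners maps onto the maximal Satake compactification, with no loss of regularity. We deduce that the classification of these compactifications depends only on the rank of X, and that the analytic ones correspond exactly to marked simplicial fans. In higher rank, X has a smooth compactification as a manifold with boundary but no analytic one. We also settle, for connected groups, the uniqueness conjecture of Albin, Dimakis, Melrose and Vogan: it is true for semisimple groups and false for SL₃(ℝ) × S¹.

## 1. Introduction

Let $G$ be a connected noncompact semisimple Lie group with finite centre, $K$ a maximal compact subgroup, $X=G/K$, and $\ell$ the rank of $X$. Throughout, $r\in\{\infty,\omega\}$.

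A **$C^r$ compactification** of $X$ is a compact $C^r$ manifold with corners $M$, with a $C^r$ action of $G$, whose interior is equivariantly identified with $X$. We assume nothing about the orbits in the boundary. We say that $M$ **dominates** $M'$ if the identity of $X$ extends to a $C^r$ map $M\to M'$. They are **equivalent** if each dominates the other. As $X$ has no nontrivial $G$-automorphism, equivalence means that the two actions are $C^r$ conjugate.

### Previous results

Kloeckner [K1, K2] treated rank one. He showed that the compactifications are the "stretches" of the projective ball, obtained by reparametrizing a boundary defining function. This covers all analytic compactifications. It also covers the smooth ones, except for $\mathbb R\mathrm H^2$ and $\mathbb C\mathrm H^m$, which he left open. He asked when a tightest action exists, and whether actions with finitely many orbits can be described by combinatorial and analytic data [K2].

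In higher rank he proved that the visual compactification has no invariant differentiable structure [K3]. He raised the problem of studying the other compactifications, while seeing "little hope" that they would give manifolds with boundary.

Many compactifications with corners are known: the maximal Satake–Furstenberg compactification [O, BJ], the generalized Satake compactifications dominating it [GKW], and those coming from toroidal embeddings [KK]. *Algebraic* embeddings are classified by Luna–Vust theory [LV, DP, KK], which does not apply to differentiable actions. To my knowledge, no classification of differentiable compactifications was known for any $X$ of rank at least two.

### New results

Let $\overline X$ be the closure of $X$ in the Grassmannian of $\mathfrak g$, where $z\in X$ is sent to its isotropy algebra $\mathfrak g_z$. This is the maximal Satake compactification [JL]. It is an analytic compactification (§2).

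**Theorem A.** *Every $C^r$ compactification $M$ of $X$ dominates $\overline X$. That is, $z\mapsto\mathfrak g_z$ extends to a $C^r$ map $\pi:M\to\overline X$.*

Thus $\overline X$ is the tightest compactification, in every rank and among all topological types. In particular, no other Satake compactification is a smooth $G$-manifold with corners.

A **$C^r$ modification of the orthant** is a $C^r$ manifold with corners $S$ with interior $A=(0,\infty)^\ell$ such that:

- the multiplication action of $A$ extends to a $C^r$ action on $S$;
- the inclusion of $A$ extends to a proper $C^r$ map $t:S\to[0,\infty)^\ell$.

Domination and equivalence are defined as before.

**Theorem B.** *There is a bijection, preserving domination in both directions, between equivalence classes of $C^r$ compactifications of $X$ and of $C^r$ modifications of $[0,\infty)^\ell$. In particular, the ordered set of compactifications depends only on the rank.*

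A **marked fan** is a finite simplicial fan $\Sigma$ with support $[0,\infty)^\ell$, together with a nonzero integral vector on each ray. These vectors, the *marks*, need not be primitive; compare the stacky fans of [BCS]. An action on a manifold with corners is **b-transitive** if its infinitesimal generators locally span the module of vector fields tangent to the boundary.

**Theorem C.** *Equivalence classes of analytic compactifications of $X$ correspond bijectively to marked fans, $\Sigma\mapsto X_\Sigma$. Moreover:*

1. *The $G$-orbits in $X_\Sigma$ correspond to the cones of $\Sigma$.*
2. *$X_\Sigma$ dominates $X_{\Sigma'}$ if and only if the marks of each cone of $\Sigma$ are nonnegative integral combinations of the marks of some cone of $\Sigma'$.*
3. *A smooth compactification is smoothly equivalent to some $X_\Sigma$ if and only if it is b-transitive.*

**Corollary 1.** *In rank one, every smooth compactification is a stretch of the projective ball. This includes $\mathbb R\mathrm H^2$ and $\mathbb C\mathrm H^m$, $m\ge2$.*

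**Corollary 2.** *If $\ell\ge2$, no analytic compactification of $X$ is a manifold with boundary. For every $\ell$, there is a smooth compactification which is a manifold with boundary and for which $\pi$ is a homeomorphism.*

**Corollary 3.** *Suppose $X$ is an open orbit in a closed analytic $G$-manifold. Then its closure is the image of some $X_\Sigma$ under an equivariant analytic map, and so consists of finitely many orbits.*

Albin, Dimakis, Melrose and Vogan [ADMV] defined *hd-compactifications* of real reductive groups with compact centre. They proved existence and conjectured uniqueness. The definition is recalled in §8. Let $i\mapsto i^*$ be the opposition involution of the simple restricted roots.

**Theorem D.** *Let $G$ be a connected noncompact real reductive group of real rank $\ell$ with compact centre, and let $\mathfrak z$ be the centre of $\mathfrak g$. Equivalence classes of hd-compactifications of $G$ are in bijection with*
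$$\{(R_1,\dots,R_\ell)\in\mathfrak z^\ell:\ R_{i^*}=-R_i\text{ for all }i\}.$$
*Hence uniqueness holds exactly when $G$ is semisimple or the opposition involution is trivial.*

The main difficulty is Theorem A. A smooth action may degenerate to infinite order along the boundary, so its Taylor series may carry no useful information. We single out certain horospherical coordinates, each of which is both a ratio of two smooth vector fields and a solution of a transport equation. Lemma 2 shows that a bounded function with these two properties is smooth. The first derivatives of these coordinates then recover the whole map $\pi$.

Theorem A does not hold for all spherical homogeneous spaces. For $n\geq 3$, the rays through nonzero pairs $(x,\xi)\in\mathbb R^n\times\mathbb R^{n*}$ with $\xi(x)\ge0$ form a compactification with boundary of $\mathrm{SL}_n(\mathbb R)/\mathrm{SL}_{n-1}(\mathbb R)$. The isotropy algebra has no limit at the points $(x,0)$.

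**Conventions.** Corner coordinates are written $(y,p)\in[0,\infty)^d\times\mathbb R^e$. A *b-field* is a vector field tangent to the boundary. The b-fields are the sections of a bundle ${}^bT$ with local frame $y_j\partial_{y_j},\partial_{p_l}$. The *b-forms* are the sections of its dual. For $Y\in\mathfrak g$ we put $Y^M(z)=\frac{d}{ds}\big|_{s=0}\exp(sY)z$, which is a b-field.

## 2. Coordinates on $\overline X$

Let $B$ be the Killing form, $\theta$ the Cartan involution and $o=eK$. Write the restricted root decomposition as
$$\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak m\oplus\mathfrak a\oplus\mathfrak n,\qquad \mathfrak n=\bigoplus_{\beta>0}\mathfrak g_\beta .$$
Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots, and let $H_i\in\mathfrak a$ be $B$-dual to $\alpha_i$. The spaces $\mathfrak g_{\alpha_i}$ generate $\mathfrak n$.

Every $z\in X$ is uniquely $z=\nu a\,o$ with $\nu\in\bar N$ and $a\in A=\exp\mathfrak a$. Put $t_i=a^{-2\alpha_i}$. This identifies $A$ with $(0,\infty)^\ell$. For $\beta=\sum n_i\alpha_i$, put $t^\beta=\prod t_i^{n_i}$. For $t\in\mathbb R^\ell$, define
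$$\mathfrak k_t=\mathfrak m\oplus\bigoplus_{\beta>0}\{E+t^\beta\theta E:E\in\mathfrak g_\beta\},\qquad \psi(\nu,t)=\operatorname{Ad}(\nu)\mathfrak k_t .$$
Then $\mathfrak g_z=\psi(\nu(z),t(z))$.

### Charts

The map $\psi$ takes values in the open set $\mathcal U$ of subspaces complementary to $\bar{\mathfrak n}+\mathfrak a$. It has an analytic left inverse defined on $\mathcal U$.

Indeed, fix a regular $H\in\mathfrak a$ and let $\mathfrak h=\psi(\nu,t)$. The projection of $H$ to $\mathfrak h^\perp$ along $\bar{\mathfrak n}+\mathfrak m$ is $\operatorname{Ad}(\nu)H$. This determines $\nu$, since $\nu\mapsto \operatorname{Ad}(\nu)H$ is an analytic diffeomorphism $\bar N\to H+\bar{\mathfrak n}$. Next, the projection of $E\in\mathfrak g_{\alpha_i}$ to $\operatorname{Ad}(\nu^{-1})\mathfrak h$ along $\bar{\mathfrak n}+\mathfrak a$ is $E+t_i\theta E$. This determines $t_i$. Composed with linear projections, these formulas make sense on all of $\mathcal U$.

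So $\psi$ is a closed embedding in $\mathcal U$, and
$$\Omega:=\overline X\cap\mathcal U=\psi(\bar N\times[0,\infty)^\ell).$$
The Cartan decomposition gives $\overline X=K\cdot\psi(\{e\}\times[0,1]^\ell)$. Hence the translates of $\Omega$ make $\overline X$ an analytic compactification.

If $H$ lies in the open positive chamber, then $\exp(sH)$ moves every point of $\Omega$ towards $\mathfrak k_0=\mathfrak m+\mathfrak n$ as $s\to\infty$. Therefore **every orbit closure in $\overline X$ contains $\mathfrak k_0$.**

### Defining functions

There is a $K$-invariant analytic map $\rho:\overline X\to[0,\infty)^\ell$ such that
$$\rho=w\cdot t\ \text{ on }\Omega,\qquad\text{with } w:\Omega\to A\text{ analytic}.\tag{1}$$

To construct it, take irreducible real representations $\tau_1,\dots,\tau_\ell$ whose highest restricted weights $\lambda_j$ form a basis of $\mathfrak a^*$. Choose inner products for which $K$ is orthogonal and $\mathfrak a$ is symmetric. Put $N_j(go)=\|\tau_j(g)\|_{HS}^2$. Summing over an orthonormal basis of weight vectors $e_\mu$ gives
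$$N_j(\nu a\,o)=a^{2\lambda_j}\sum t^{\lambda_j-\mu}\|\tau_j(\nu)e_\mu\|^2 .$$
The sum is positive and analytic on $\Omega$. If $\alpha_i=\sum_j c_{ij}\lambda_j$, then $\rho_i=\prod_jN_j^{-c_{ij}}$ satisfies (1), and it extends to $\overline X=K\Omega$ by invariance.

The generators of the action are b-fields, so the functions $Y^{\overline X}\rho_i/\rho_i$ are analytic. Integrating them shows that
$$u(g,z)=\rho(gz)/\rho(z)$$
extends to an analytic cocycle $G\times\overline X\to A$.

### The generators

Let $z=\nu a\,o$ and $Y\in\mathfrak g$. Decompose
$$\operatorname{Ad}(\nu^{-1})Y=Y'_-+Y'_{\mathfrak m}+Y'_{\mathfrak a}+\sum_{\beta>0} Y'_\beta,\qquad Y'_-\in\bar{\mathfrak n}.$$
Since $\mathfrak k_t$ fixes $a\,o$,
$$(\nu^{-1}d\nu)(Y^X)=Y'_--\sum_{\beta>0}t^\beta\theta Y'_\beta,\qquad (d\log a)(Y^X)=Y'_{\mathfrak a}.\tag{2}$$

For $E\in\mathfrak g_{\alpha_i}$, define $f_E(z)=B(E,\log\nu(z))$. The form $B(E,\cdot)$ vanishes on $[\bar{\mathfrak n},\bar{\mathfrak n}]$, so
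$$f_E(nz)=B(E,\log n)+f_E(z)\qquad(n\in\bar N).\tag{3}$$
For the same reason $df_E=B(E,\nu^{-1}d\nu)$. Thus (2) gives
$$Y^Xf_E=B\big(\operatorname{Ad}(\nu)(E-t_i\theta E),\,Y\big).\tag{4}$$
The $\mathfrak a$-component of $\operatorname{Ad}(\nu^{\mp1})E$ is $\pm f_EH_i$. Therefore (2) and (4) give
$$E^X-f_EH_i^X\ \text{ is tangent to the $\bar N$-orbits},\qquad H_i^Xf_E=-\alpha_i(H_i)f_E.\tag{5}$$

## 3. Two local lemmas

The first lemma is a version with corners of Stowe's stability theorem for fixed points [St].

**Lemma 1.** *Let $G$ act smoothly on a manifold with corners $M$. If a semisimple subalgebra $\mathfrak s\subset\mathfrak g$ fixes a point $x$, then it fixes an interior point.*

*Proof.* Use corner coordinates $(y,p)$ centred at $x$. The space $V=T_xM$ is an $\mathfrak s$-module through $Y\mapsto DY^M(x)$. Define
$$F(z)\in\operatorname{Hom}(\mathfrak s,V),\qquad F(z)(Y)=Y^M(z).$$
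Then $dF_x$ is the Chevalley–Eilenberg differential $d^0$. For $c\in\operatorname{Hom}(\mathfrak s,V)$, put
$$(\delta_zc)(Y,Z)=DY^M(z)c(Z)-DZ^M(z)c(Y)-c([Y,Z]).$$
The bracket relations say that $\delta_zF(z)=0$, and $\delta_x$ is the differential $d^1$.

By Whitehead's lemma, $\ker d^1=\operatorname{im}d^0$. Choose a complement $C$ of this subspace, and let $P$ be the projection onto $\operatorname{im}d^0$ along $C$. For $z$ near $x$, the map $\delta_z$ is injective on $C$. Hence $PF(z)=0$ implies $F(z)=0$.

Let $V_0=\{dy=0\}\subset V$. The generators are b-fields, so $V_0$ is invariant and $\mathfrak s$ acts diagonally on $V/V_0$. As $\mathfrak s$ is semisimple, this last action is trivial. Complete reducibility gives $V=V_0+V^{\mathfrak s}$, so $d^0(V_0)=\operatorname{im}d^0$.

By the implicit function theorem, $PF(y,p)=0$ has a small solution $p$ for each small $y$. Take all $y_j>0$. ∎

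The second lemma is the analytic core of the paper.

**Lemma 2.** *Let $T$ be a neighbourhood of $0$ in $[0,\infty)^d\times\mathbb R^e$. Let $\xi,\eta$ be $C^r$ b-fields on $T$, let $h\in C^r(T)$, and let $\lambda\ne0$ be a constant. Suppose $f$ is a bounded $C^1$ function on the interior of $T$ satisfying*
$$\eta=f\xi,\qquad \xi f=\lambda f+h.$$
*Then $f$ extends to a $C^r$ function near $0$.*

*Proof.* Write $\xi=\sum a_jy_j\partial_{y_j}+\sum b_l\partial_{p_l}$. Let $a_j',b_l'$ be the corresponding coefficients of $\eta$. They are $C^r$, and in the interior they equal $fa_j$ and $fb_l$.

*Case 1: some $a_j$ or $b_l$ is nonzero at $0$.* Then $f=a_j'/a_j$ or $f=b_l'/b_l$ is $C^r$.

*Case 2: they all vanish at $0$, but $\partial_{p_l}b_l(0)\neq0$ for some $l$.* Then $b_l$ can replace $p_l$ as a coordinate. Since $f$ is bounded, $|b_l'|\le \mathrm{const}\cdot|b_l|$, so $b_l'$ vanishes on $\{b_l=0\}$. By Hadamard's lemma, $f=b_l'/b_l$ is $C^r$.

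*Case 3: neither case holds.* Then the Euclidean divergence of $\xi$ vanishes at $0$. In the interior,
$$\operatorname{div}\eta=\xi f+f\operatorname{div}\xi=(\lambda+\operatorname{div}\xi)f+h.$$
So $f=(\operatorname{div}\eta-h)/(\lambda+\operatorname{div}\xi)$ is $C^r$ near $0$. ∎

## 4. Proof of Theorem A

Let $Z\subset M$ be the set of points near which the identity of $X$ has no $C^r$ extension with values in $\overline X$. This set is closed and invariant. Local extensions are unique, so it suffices to show that $Z$ is empty.

Let $\Gamma\subset M\times\overline X$ be the closure of the diagonal copy of $X$. It is compact and invariant, and it projects onto $M$. If $(x,\mathfrak h)\in\Gamma$, then $\mathfrak h\subset\mathfrak g_x$ by continuity.

Suppose $Z\neq\emptyset$. The projection of $\Gamma\cap(Z\times\overline X)$ to $\overline X$ is nonempty, closed and invariant, so it contains $\mathfrak k_0$. Hence there is a point $x\in Z$ with
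$$\mathfrak m+\mathfrak n\subset\mathfrak g_x .$$
We show that the identity extends near $x$, which is a contradiction.

**Step 1: $\mathfrak g_x$ is contained in $\mathfrak q:=\mathfrak m+\mathfrak a+\mathfrak n$.**

We first note that the $\mathfrak n$-fixed vectors of $\mathfrak g/\mathfrak q\cong\bar{\mathfrak n}$ lie in $\bigoplus_i\mathfrak g_{-\alpha_i}$. The fixed space is $\mathfrak a$-stable, so it suffices to consider a fixed vector $Y\in\mathfrak g_{-\beta}$ with $\beta$ not simple. Then $[\mathfrak g_{\alpha_i},Y]\subset\mathfrak q\cap\bar{\mathfrak n}=0$ for all $i$. So $Y$ is orthogonal to $\mathfrak g_\beta=\sum_i[\mathfrak g_{\alpha_i},\mathfrak g_{\beta-\alpha_i}]$, and $Y=0$.

Suppose $\mathfrak g_x\not\subset\mathfrak q$. By Engel's theorem, its image in $\mathfrak g/\mathfrak q$ contains a nonzero $\mathfrak n$-fixed vector. Thus $\mathfrak g_x$ contains an element
$$Y=H+\sum_jY_j,\qquad H\in\mathfrak a,\quad Y_j\in\mathfrak g_{-\alpha_j},$$
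with some $Y_i\ne0$.

Modulo $\mathfrak n$, the bracket $[\theta Y_i,Y]$ equals $[\theta Y_i,Y_i]$, a nonzero multiple of $H_i$. Hence $H_i\in\mathfrak g_x$. The eigenvalue of $\operatorname{ad}H_i$ is negative on $Y_i$ and nonnegative on the other summands of $Y$. Hence $Y_i\in\mathfrak g_x$.

So $\mathfrak g_x$ contains $\langle Y_i,H_i,\theta Y_i\rangle\cong\mathfrak{sl}_2(\mathbb R)$. By Lemma 1 this subalgebra fixes a point of $X$. That is impossible, because stabilizers in $X$ are compact.

**Step 2: if $z\in X$ tends to $x$, then $(\nu(z),t(z))\to(e,0)$.**

Let $\mathfrak h$ be a limit of the algebras $\mathfrak g_z$. Then $\mathfrak h\subset\mathfrak g_x\subset\mathfrak q$. Every element of $\mathfrak h$ has purely imaginary adjoint spectrum, since this is a closed condition. An element of $\mathfrak q$ with this property has zero $\mathfrak a$-component. Thus $\mathfrak h\subset\mathfrak m+\mathfrak n$, and $\mathfrak h=\mathfrak k_0$ by dimension. Compactness of $\overline X$ gives the claim.

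**Step 3: each $f_E$, $E\in\mathfrak g_{\alpha_i}$, extends to a $C^r$ function near $x$.**

By Step 1, $\bar{\mathfrak n}\cap\mathfrak g_x=0$. The orbit $\bar Nx$ lies in the boundary stratum of $x$. In suitable corner coordinates at $x$, setting some of the $p_l$ equal to zero therefore defines a transversal $T$ such that the action map $\bar N\times T\to M$ is a diffeomorphism near $(e,x)$.

For $Y\in\mathfrak g$ and $s\in T$, write
$$Y^M(s)=Y^T(s)+\big(W_Y(s)\big)^M(s).$$
Here $Y^T$ is a $C^r$ b-field on $T$, and $W_Y:T\to\bar{\mathfrak n}$ is $C^r$. By (3) and (5), on the interior of $T$ we have
$$E^T=f_E\,H_i^T,\qquad H_i^Tf_E=-\alpha_i(H_i)f_E-B(E,W_{H_i}).$$
The function $f_E$ is bounded near $x$ by Step 2, and $\alpha_i(H_i)>0$. Lemma 2 shows that $f_E|_T$ extends to a $C^r$ function near $x$. By (3), so does $f_E$.

**Step 4: recovering $\nu$ and $t$.**

Differentiate $f_E$ along the $C^r$ fields $Y^M$. By (4), the $\mathfrak g$-valued functions
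$$\sigma_E(\nu,t)=\operatorname{Ad}(\nu)(E-t_i\theta E)$$
extend from $X$ to $C^r$ functions near $x$. Let $E$ run through bases of all the $\mathfrak g_{\alpha_i}$, and regard $\sigma=(\sigma_E)$ as an analytic map on $\bar N\times\mathbb R^\ell$.

We claim that $\sigma$ is an immersion at $(e,0)$. A vector $(Y,c)\in\bar{\mathfrak n}\times\mathbb R^\ell$ in the kernel of its differential satisfies
$$[Y,E]=c_i\,\theta E\qquad\text{for all $i$ and all }E\in\mathfrak g_{\alpha_i}.$$
Pairing with $E\neq 0$ gives $c_iB(\theta E,E)=0$, so $c_i=0$. Thus $Y$ centralizes $\mathfrak n$. The centralizer of $\mathfrak n$ is $\mathfrak a$-stable, so it contains each root component $Y_{-\beta}$ of $Y$. Then $[Y_{-\beta},\theta Y_{-\beta}]=0$, which forces $Y_{-\beta}=0$. This proves the claim.

So $\sigma$ has an analytic local left inverse $L$. By Step 2, $(\nu,t)=L(\sigma(\nu,t))$ at all points of $X$ close to $x$. Hence $(\nu,t)$ extends to a $C^r$ map near $x$, and $x\notin Z$. ∎

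## 5. Proof of Theorem B

**From $M$ to $S$.** By density, $\pi$ is equivariant and $\pi^{-1}(X)=X$. The map $\nu\circ\pi:\pi^{-1}(\Omega)\to\bar N$ is $\bar N$-equivariant, so it is a submersion on every stratum. Its fibre $S(M)$ over $e$ is therefore a $C^r$ manifold with corners, and the action gives a diffeomorphism
$$\bar N\times S(M)\cong\pi^{-1}(\Omega).\tag{6}$$
The fibre is $A$-invariant, its interior is $A\,o$, and $t\circ\pi$ is proper on it because $M$ is compact. So $S(M)$ is a modification of the orthant.

If $M$ dominates $M'$, the dominating map commutes with the projections to $\overline X$, so it restricts to a map $S(M)\to S(M')$. Conversely, suppose $S(M)$ dominates $S(M')$. By (6), the identity of $X$ extends to a $C^r$ map $\pi^{-1}(\Omega)\to M'$. By equivariance it extends to every $K$-translate of $\pi^{-1}(\Omega)$, and these cover $M$.

It remains to show that every modification occurs.

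**From $S$ to $M$.** Given $S$, put
$$M_S=\{(z,s)\in\overline X\times S:\rho(z)=t(s)\},\qquad g\cdot(z,s)=(gz,\ u(g,z)\,s).$$
This defines a $C^r$ action on $\overline X\times S$ that preserves $M_S$. The set $M_S$ is compact because $t$ is proper.

By (1), the part of $M_S$ over $\Omega$ is parametrized by
$$\bar N\times S\ni(n,s)\longmapsto(z,\ w(z)s),\qquad z=\psi(n,t(s)).$$
This map is $C^r$. Its inverse is the restriction of the $C^r$ map $(z,s')\mapsto(\nu(z),w(z)^{-1}s')$ on $\Omega\times S$. Hence its $K$-translates make $M_S$ a $C^r$ manifold with corners, on which the action is $C^r$.

The interior of $M_S$ is $\{(z,\rho(z)):z\in X\}\cong X$. The parametrization shows that $S(M_S)$ is equivalent to $S$. ∎

## 6. Proof of Theorem C

Let $S$ be a modification of the orthant. Let $\xi_1,\dots,\xi_\ell$ be the generators of the $A$-action that equal $t_i\partial_{t_i}$ in the interior. Call $S$ **regular** if they form a frame of ${}^bTS$.

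By (2), in the product (6) the $S$-component of each $Y^M$ is a combination of the $\xi_i$ with $C^r$ coefficients. Conversely, the fields from $\bar{\mathfrak n}+\mathfrak a$ span $T\bar N$ and the $\xi_i$. Therefore **$M$ is b-transitive if and only if $S(M)$ is regular.**

**Lemma 3.** *Every analytic modification is regular.*

*Proof.* Fix $s\in S$ and corner coordinates $(y,p)$ centred at $s$. It suffices to prove that each $t_i$ is a unit times a monomial in $y$. In that case the $dt_i/t_i$ are b-forms dual to the $\xi_i$.

The ring $\mathcal O$ of real convergent power series in $(y,p)$ is factorial. Let $f_1,\dots,f_m$ be the distinct prime factors of $y_1\cdots y_d\,t_1\cdots t_\ell$, with $f_j=y_j$ for $j\le d$. Each $\xi_i$ preserves the ideals $(y_j)$ and $(t_{i'})$. By the Leibniz rule, it preserves each $(f_j)$.

Fix $j$, put $f=f_j$, and let $v_i$ be the multiplicity of $f$ in $t_i$. Choose a coordinate field $\partial$ that lowers the order of vanishing of $f$, so that $\partial f\notin(f)$. The identity
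$$f\partial=\sum_i\frac{f\,\partial t_i}{t_i}\ \xi_i\tag{7}$$
holds in the interior, hence over the fraction field of $\mathcal O$. In the localization $\mathcal O_{(f)}$, the element $\partial f$ is a unit, and
$$f\,\partial t_i/t_i\equiv v_i\,\partial f\pmod f.$$

Reducing (7) modulo $f$ shows that $\sum_i v_i\xi_i=f\eta_j$ for some analytic vector field $\eta_j$. Now apply (7) to $f$, divide by $f$, and reduce modulo $f$. This gives $\eta_jf_j\equiv1\pmod{f_j}$. For $j'\neq j$ we have $f_j\,\eta_jf_{j'}\in(f_{j'})$, so $\eta_jf_{j'}\in(f_{j'})$. Thus
$$(\eta_jf_{j'})(s)=\delta_{jj'},$$
and the differentials $df_1(s),\dots,df_m(s)$ are independent.

If $m>d$, then $f_{d+1}$ can be taken as one of the coordinates $p_l$, so it vanishes at interior points. But it divides some $t_i$, which is positive in the interior. Hence $m=d$. ∎

### The models

Let $\tau$ be a cone marked by independent vectors $v_1,\dots,v_d\in\mathbb Z_{\ge0}^\ell$. Complete them to a basis of $\mathbb R^\ell$ by vectors $e_l$. Let $S_\tau=[0,\infty)^d\times\mathbb R^{\ell-d}$, with interior identified with $A$ by
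$$\log t=\sum_j(\log y_j)\,v_j+\sum_lp_le_l .\tag{8}$$
Up to equivalence, $S_\tau$ does not depend on the $e_l$. The action of $A$ and the map $t$ are analytic on $S_\tau$. There is one closed orbit, $O_\tau=\{y=0\}$, and it lies in the closure of every orbit. The models of the faces of $\tau$ are open subsets of $S_\tau$.

For a marked fan $\Sigma$, glue the $S_\tau$ along common faces to obtain $S_\Sigma$. Topologically, this is the nonnegative part of the toric variety of $\Sigma$. So it is Hausdorff, and $t$ is proper because $\Sigma$ subdivides the orthant [F, §§1.4, 2.4, 4.1]. Thus $S_\Sigma$ is a regular analytic modification. These spaces are the generalized blow-ups of Kottke and Melrose [KM]. We define $X_\Sigma=M_{S_\Sigma}$.

**Lemma 4.** *A regular $C^r$ modification $S$ is $C^r$ equivalent to $S_\Sigma$ for a unique marked fan $\Sigma$.*

*Proof.* The forms $dt_i/t_i$ are dual to a frame of ${}^bTS$, so they are closed $C^r$ b-forms. For a closed b-form, the coefficient of $dy_j/y_j$ is locally constant on $\{y_j=0\}$. We call this constant the *residue*. Subtracting the residue terms leaves an ordinary closed form.

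Consequently, near any $s\in S$,
$$\log t=\sum_j(\log y_j)\,v_j+h,$$
with $v_j\in\mathbb R^\ell$ and $h$ of class $C^r$. Since $t$ is smooth, $v_j\in\mathbb Z^\ell_{\geq0}$. By regularity, the $v_j$ and the vectors $e_l=\partial_{p_l}h(s)$ form a basis of $\mathbb R^\ell$.

Write $h=\sum h_jv_j+\sum h'_le_l$. Then $(y_je^{h_j},h'_l)$ are local coordinates in which (8) holds. So the identity of $A$ extends to a diffeomorphism from a neighbourhood of a point of $O_\tau$ onto a neighbourhood of $s$, where $\tau$ is the cone marked by the $v_j$.

Translating by $A$, we get a local diffeomorphism $S_\tau\to S$. It is injective, because it is injective on the dense interior. Thus $S$ is covered by open subsets $S_\tau$.

Let $\Sigma$ be the set of all marked cones that occur. It is closed under taking faces. Its cones correspond bijectively to the $A$-orbits, since the marks at a point are the orders of vanishing of $t$ along the local boundary hypersurfaces. This also shows that $S$ determines $\Sigma$. The set $\Sigma$ is finite, because the compact set $t^{-1}([0,1]^\ell)$ meets every orbit.

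Let $v\in[0,\infty)^\ell$. By properness, the curve $t=e^{-cv}$ has a limit point in $S$ as $c\to\infty$. By (8), it has a limit point in $O_\tau$ exactly when $v$ lies in the relative interior of $\tau$, and in that case it converges. Since $S$ is Hausdorff, the relative interiors of the cones partition the orthant.

The intersection of two cones is therefore a convex union of common faces, and so is a common face. Hence $\Sigma$ is a marked fan, and $S$ is equivalent to $S_\Sigma$. ∎

Theorem B and Lemmas 3 and 4 give the bijection in Theorem C and assertion 3.

For assertion 1, every $G$-orbit meets $S_\Sigma$ by (6), and so contains some $O_\tau$. The marks of $\tau$ are the orders of vanishing of $\rho\circ\pi$ along the local boundary hypersurfaces at a point of $O_\tau$. These orders are $G$-invariant, so $\tau$ is unique.

For assertion 2, a dominating map is equivariant. If it sends $O_\tau$ into $S_{\tau'}$, it therefore sends all of $S_\tau$ into $S_{\tau'}$. Express the marks of $\tau$ in the basis $(v'_{j'},e'_l)$ used for $\tau'$. By (8), the coefficients of the $v'_{j'}$ appear as exponents of the $y_j$, and those of the $e'_l$ appear as coefficients of the $\log y_j$. So the map is smooth exactly when the former are nonnegative integers and the latter vanish, and it is then analytic. ∎

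## 7. Proofs of the corollaries

**Corollary 1.** When $\ell=1$, a modification is a half-line $[0,\infty)$ with $t=f(y)$. Here $f$ is a smooth homeomorphism that is a diffeomorphism away from $0$. The generator is $(f/f')\partial_y$, so $f/f'$ is smooth at $0$. These are the conditions defining a stretching function in [K2]. In the charts (6), $\pi$ is $(n,y)\mapsto(n,f(y))$. So every compactification is a stretch of $\overline X$.

It remains to identify $\overline X$ with the projective ball of $\mathbb K\mathrm H^m$, $m\geq2$. The ball is an analytic compactification, so it is $X_\Sigma$ for a single mark $v$. If $\alpha_1(H)=1$, the point $\exp(sH)o$ has radius $\tanh s$ in the ball, while $t=e^{-2s}$. Since $1-\tanh s\sim2t$, we get $v=1$. ∎

**Corollary 2.** Every marked fan has a cone of dimension $\ell$, so $X_\Sigma$ has a corner of codimension $\ell$. This proves the first assertion.

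For the second, by §5 it suffices to construct a smooth modification that is a half-space and for which $t$ is a homeomorphism. We use induction on $\ell$, the case $\ell=1$ being trivial. The product of such a modification in rank $\ell-1$ with $[0,\infty)$ is a modification
$$S'=\mathbb R^{\ell-2}\times[0,\infty)^2 .$$
We remove its corner.

Choose a homeomorphism $\varphi$ of $[0,\infty)$ that is a diffeomorphism away from $0$ and equals $\exp(-e^{1/x})$ for small $x>0$. Both $\varphi$ and $\varphi/\varphi'$ are smooth and vanish to infinite order at $0$. For $\operatorname{Im}\zeta\ge0$, write $\sqrt\zeta=x_1+ix_2$ with $x_1,x_2\geq0$. Define the homeomorphism
$$\Psi:\mathbb R^{\ell-2}\times\{\operatorname{Im}\zeta\ge0\}\to S',\qquad \Psi(p,\zeta)=(p,\varphi(x_1),\varphi(x_2)).$$

Near $\zeta=0$, every derivative of $\sqrt\zeta$ is bounded by a power of $|\zeta|^{-1}$. Hence, if $F$ is smooth and vanishes to infinite order at $0$, both $F(x_j)$ and $F(x_j)\sqrt\zeta$ are smooth functions of $\zeta$.

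It follows that $\Psi$ is smooth. It also follows that $y_j\partial_{y_j}$ pulls back to a smooth b-field, namely $(\varphi/\varphi')(x_j)\,\partial_{x_j}$. So every smooth b-field on $S'$ pulls back to a smooth b-field. The pulled-back generators of $A$ commute, and they are complete because $\Psi$ is proper. The half-space is therefore the required modification. ∎

**Corollary 3.** We may assume that the ambient manifold $N$ is connected. Let $\mathcal I$ be the ideal sheaf generated by the minors of size $\dim N$ of the infinitesimal action $\mathfrak g\to TN$. It is coherent, nonzero and $G$-invariant. The orbit $X$ is a component of the complement of its zero set.

By canonical principalization [BM, Theorems 1.10 and 13.2], a finite sequence of blow-ups with smooth centres over this zero set makes $\mathcal I$ locally monomial. The sequence is invariant under all automorphisms preserving $\mathcal I$, so the action lifts.

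Cut the resulting manifold along the normal crossings divisor defined by $\mathcal I$. This gives a compact analytic $G$-manifold with corners that maps analytically to $N$. Its component with interior $X$ is some $X_\Sigma$, by Theorem C. ∎

## 8. Proof of Theorem D

In this section $G$ is the almost direct product of a semisimple group as in §1 and a compact central torus with Lie algebra $\mathfrak z$. The torus lies in $K$ and acts trivially on $X$, so the preceding results apply to $X$.

Following [ADMV, Definition 1], an **hd-compactification** is a compact smooth manifold with corners $M$ with interior $G$ and embedded boundary hypersurfaces. The left and right actions must extend smoothly, and the following conditions must hold.

* **(D1)** Inversion extends to a diffeomorphism.
* **(D2)** At each boundary point, the isotropy algebra of the right action spans the b-normal space $\langle y_j\partial_{y_j}\rangle$.
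* **(D3)** The action of $G\times G$ is b-transitive.
* **(D4)** Near a point of a face with defining functions $y_1,\dots,y_d$, the $C^\infty$-span of the generators of the right action contains fields $y_jV_j$. The $V_j$ are independent b-fields that are not themselves in the span of those generators.

The last clause of (D4) is understood pointwise, at the given point of the face. In this sense it excludes the substitutions $y\mapsto y^{1/n}$, which is its stated purpose in [ADMV]. We use the Main Theorem of [ADMV], which says that $G$ has at least one hd-compactification.

Let $M$ be any hd-compactification.

**Step 1: passing to $X$.** The right action of $K$ on $M$ is free [ADMV, Proposition 1]. Indeed, a stabilizer preserves each boundary hypersurface, so it acts trivially on the normal directions. By linearization it then fixes interior points, and so is trivial.

Thus $M/K$ is a smooth compactification of $X$. Put $S=S(M/K)$, and let $U\subset M$ be the preimage of $\Omega$. Then $U$ is a principal $K$-bundle over $\bar N\times S$, and its left $K$-translates cover $M$.

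Write $g=\nu ak$ for $g\in G$. For $Y\in\mathfrak g$, let $P_\beta(k)Y\in\mathfrak g_{-\beta}$ and $P_0(k)Y\in\mathfrak a$ be the components of $\operatorname{Ad}(k)Y$ in the decomposition $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak a\oplus\mathfrak k$. The generator $Y^{\mathrm{right}}$ of the right action satisfies
$$(\nu^{-1}d\nu)(Y^{\mathrm{right}})=\sum_{\beta>0}a^{-\beta}P_\beta(k)Y,\qquad(d\log a)(Y^{\mathrm{right}})=P_0(k)Y.\tag{9}$$

By (2) and (9), the ${}^bTS$-component of every left or right generator is a combination of the $\xi_i$ with locally bounded coefficients. At boundary points it therefore still lies in the span of the $\xi_i$. By (D3), $S$ is regular, so $S=S_\Sigma$ for some marked fan.

It follows from (9) that $P_0(k)$ and $F_\beta:=a^{-\beta}P_\beta(k)$ extend smoothly to $U$.

**Step 2: $\operatorname{Ad}(k)$ is smooth on $U$.** Take Hilbert–Schmidt norms for an $\operatorname{Ad}(K)$-invariant inner product. Then $\|F_\beta\|^2$ is a positive constant times $t^\beta$. Locally it is therefore a positive smooth function times a monomial $\prod y_j^{m_j}$.

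If $m_j>0$, then $F_\beta$ vanishes on $\{y_j=0\}$. So $F_\beta/y_j$ is smooth and $m_j\ge2$. Iterating, we find that all the $m_j$ are even and that $F_\beta/\prod y_j^{m_j/2}$ is smooth. Hence $a^{-\beta}$ is locally a unit times a monomial, and $P_\beta(k)$ is smooth.

This shows that $\operatorname{Ad}(k)$ is smooth on $\mathfrak g/\mathfrak k\cong\mathfrak p$, the $(-1)$-eigenspace of $\theta$. It is then smooth on the ideal $\mathfrak p+[\mathfrak p,\mathfrak p]$.

The complementary ideal $\mathfrak c$ lies in $\mathfrak k$. For $Y\in\mathfrak c$ we have $Y^{\mathrm{left}}=(\operatorname{Ad}(k^{-1})Y)^{\mathrm{right}}$. The right generators from $\mathfrak c$ are pointwise independent by Step 1. So $\operatorname{Ad}(k)$ is smooth on $\mathfrak c$ as well.

**Step 3: (D4) determines the fan.** Consider a point of $U$ over a corner of $S$ of codimension $\ell$. All the $a^{-\beta}$ vanish there. The right generators from $\mathfrak k$ span the vertical space, and $P_0(k)$ is onto. So by (9), the right generators span exactly the kernel of $\nu^{-1}d\nu$ in ${}^bTU$ at this point.

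Thus, for each $j$, some $\mathfrak g_{-\beta}$-component of $(\nu^{-1}d\nu)(V_j)$ is nonzero at the point. By (9) and Step 2, $y_j$ times this component is divisible by $a^{-\beta}$. Hence $a^{-\beta}$ is a unit times $y_j$.

Every $a^{-\alpha_i}$ is a unit times a nonconstant monomial, so $\beta$ must be simple. Distinct indices $j$ give distinct simple roots. Therefore $\Sigma$ is the undivided orthant, marked by twice the standard basis vectors. In other words,
$$S=[0,\infty)^\ell,\qquad y_i=a^{-\alpha_i}.$$
In particular, $M$ has exactly $\ell$ connected boundary hypersurfaces $D_i$, with defining functions $\rho_i(go)^{1/2}$.

**Step 4: residues.** Let $\omega$ be the $\mathfrak z$-component of the Maurer–Cartan form of $G$. It is closed, and it is constant on each left or right generator. By (D3) it is a smooth b-form on $M$. Let $R_i(M)\in\mathfrak z$ be its residue along $D_i$. These residues are invariants of the equivalence class of $M$.

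Let $\mu$ be the Cartan projection. By (1) and $K$-invariance, $\rho_i(go)$ is comparable to $e^{-2\alpha_i(\mu(g))}$. Since $\alpha_i(\mu(g^{-1}))=\alpha_{i^*}(\mu(g))$, inversion maps $D_i$ to $D_{i^*}$. It also changes the sign of $\omega$. Therefore
$$R_{i^*}(M)=-R_i(M).$$

Suppose all the residues vanish. Then $\omega$ is an ordinary smooth closed form on $M$, so the homomorphism $\chi:G\to G/[G,G]$ extends smoothly. We have $\chi(g)=\chi(k)$, and the homomorphism $(\operatorname{Ad},\chi)$ has finite kernel on $K$. By Step 2 and local lifting through this finite covering, $k$ extends smoothly to $U$. Hence
$$(\nu,y,k):U\to\bar N\times[0,\infty)^\ell\times K$$
is a map of principal bundles over the identity, and so a diffeomorphism.

These coordinates are functions on $G$ that do not depend on $M$, and the left translates of $U$ cover $M$. So **there is at most one hd-compactification with zero residues.** This already proves uniqueness for semisimple $G$.

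**Step 5: twisting.** Define functions on $G$ by
$$x_i(g)=\big(\rho_i(go)\,\rho_{i^*}(g^{-1}o)\big)^{1/4}.$$
By Steps 3 and 4, $x_i$ is a defining function of $D_i$ in every hd-compactification. It is invariant under the central torus, and $x_i(g^{-1})=x_{i^*}(g)$.

Given $R\in\mathfrak z^\ell$ with $R_{i^*}=-R_i$, put
$$f=\sum_iR_i\log x_i,\qquad \Phi_R(g)=g\exp f(g).$$
Then $\Phi_R\Phi_{R'}=\Phi_{R+R'}$, so $\Phi_R$ is a diffeomorphism of $G$. It commutes with inversion. Let $M^R$ be the manifold $M$, with $G$ embedded by $\Phi_R$. Then $M^R$ satisfies (D1).

On $M^R$, translation by $h$ on the left and $h'$ on the right is given by
$$g\longmapsto hgh'\exp\big(f(hgh')-f(g)\big).$$
This is smooth up to the boundary, because the ratios $x_i(hgh')/x_i(g)$ are smooth and positive.

The twist changes each generator by a smooth combination of central generators, and it leaves the central generators unchanged. So the $C^\infty$-modules spanned by the left generators and by the right generators are unchanged. Conditions (D2)–(D4) depend only on these modules. Hence $M^R$ is an hd-compactification.

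On $M^R$ the form $\omega$ becomes $\omega-df$, so
$$R_i(M^R)=R_i(M)-R_i.$$
Since one hd-compactification exists, every system of residues with $R_{i^*}=-R_i$ occurs. Finally, if $M$ and $M'$ both have residues $R$, then $M^R$ and $M'^R$ are equivalent by Step 4. Twisting by $-R$ shows that $M$ and $M'$ are equivalent. ∎

For $G=\mathrm{SL}_3(\mathbb R)\times S^1$, the opposition involution exchanges the two simple roots. This group therefore has a one-parameter family of pairwise inequivalent hd-compactifications.
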